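\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Rotational symmetry by a dimension count]{Rotational symmetry of compact three-dimensional $\kappa$-solutions by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that every compact, simply connected, three-dimensional ancient $\kappa$-solution of the Ricci flow is rotationally symmetric. If the flow is not round, the heat equation for vector fields has $8$ independent slowly growing ancient solutions, and the Lichnerowicz heat equation has $7$. The map $X\mapsto\Lie_Xg$ sends the first space to the second, and it misses the two directions given by time translation and scaling. So there are at least $8-(7-2)=3$ Killing fields. The proof uses neither neck improvement nor the classification of noncompact $\kappa$-solutions.
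\end{abstract}
\maketitle

\section{Introduction}

An \emph{ancient $\kappa$-solution} is a complete, nonflat Ricci flow $(M,g(t))$, $t\le0$, which has bounded nonnegative curvature and is $\kappa$-noncollapsed at all scales.

\begin{theorem}\label{main}
Let $(M,g(t))$ be a three-dimensional ancient $\kappa$-solution which is compact and simply connected. Then $(M,g(t))$ is rotationally symmetric. That is, $M$ can be identified with $S^3\subset\R^3\times\R$ so that the standard action of $SO(3)$ is isometric for every $g(t)$.
\end{theorem}

\subsection*{Known proofs}
Theorem \ref{main} is due to Brendle \cite{B3} (see also \cite[\S3]{BDS}) and, by a different argument, to Bamler and Kleiner \cite{BK}. These are the only two proofs I know of. Both show that approximate symmetry improves under the flow.

Brendle's proof starts from his classification of noncompact $\kappa$-solutions \cite{B1,B2}, which identifies the two caps of $M$ as nearly Bryant solitons. It then iterates the Neck Improvement Theorem of \cite{B2} and repeats the cap improvement argument of \cite[\S9]{B2}. Bamler and Kleiner compare the flow with symmetric flows. They use their Strong Stability Theorem \cite{BK2}, a partial vanishing theorem for the linearized flow, and Brendle's classification of rotationally symmetric noncompact $\kappa$-solutions. Related recent work includes the asymptotic analysis of cylindrical ancient flows by Bamler and Lai \cite{BL}, and the approach of Chan and Lai to uniqueness of the Bryant soliton \cite{CL}.

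\subsection*{What is new}
We prove Theorem \ref{main} by studying two linear equations on the given flow. There are two new steps.
\begin{enumerate}
\item An explicit barrier (Lemma \ref{barrier}) shows that the growth of solutions is decided on the region where Perelman's reduced distance is bounded. This region is a single neck, so the number of slowly growing ancient solutions can be read off from the cylinder.
\item Comparing the two numbers gives three exact Killing fields.
\end{enumerate}
We therefore need no description of the caps, and the Bryant soliton plays no role. We also need no notion of approximate symmetry, no gluing of vector fields, no constant mean curvature foliation and no nonlinear gauge. No classification, improvement or stability theorem from the papers above is used. The geometric input consists of the results of Hamilton and Perelman listed in Section \ref{facts}.

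\subsection*{Borrowed ideas}
Evolving a vector field by the heat equation, and estimating $\Lie_Xg$ by the inequality of Anderson and Chow \cite{AC}, is Brendle's idea \cite{B1,B2}. Weights $R^{1+\chi}$ appear in the vanishing theorem of \cite{BK2}. The evolution of $|\Ric|^2/R^2$ goes back to Hamilton \cite{H}. Ancient caloric functions have been counted through the spectrum of a shrinker in mean curvature flow \cite{CM,SS}. Section \ref{count} is a discrete argument of the type used by Merle and Zaag \cite{MZ}. On Ricci-flat ALE spaces, Law \cite{L} obtains Killing fields from a dimension bound for the kernel of the Lichnerowicz Laplacian.

\section{Standard facts}\label{facts}

Let $(M,g(t))$ be as in Theorem \ref{main}. We may assume that it is not a shrinking round sphere. Put $\tau=-t$. A subscript $\tau$ denotes the value at time $-\tau$, so parabolic equations run from larger to smaller $\tau$. Constants $c,C>0$ may depend on the flow. We write $\Box=\partial_t-\Delta$.

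\subsection*{Compactness}
A sequence of three-dimensional $\kappa$-solutions, with $\kappa$ fixed and with $R=1$ at a base point at time $0$, subconverges smoothly to a $\kappa$-solution \cite[\S11.7]{P1}, \cite[Ch.~9]{MT}. In particular,
\begin{equation}\label{deriv}
|\nabla^j\Rm|\le C_jR^{1+j/2},\qquad |\partial_tR^{-1}|\le C.
\end{equation}
A three-dimensional $\kappa$-solution either has positive sectional curvature or is covered by the shrinking round cylinder \cite[Ch.~9]{MT}. So our flow has positive sectional curvature.

\subsection*{Reduced distance}
Let $\ell>0$ be the reduced distance from a fixed point at time $0$. It is locally Lipschitz, and
\begin{gather}
|\nabla\ell|^2+|\partial_t\ell|+R\le C\ell/\tau,\label{l1}\\
\Box\ell\ge(\ell-\tfrac32)/\tau,\label{l2}\\
d_{g_\tau}(x,y)^2\le C\tau\,(1+\ell_\tau(x)+\ell_\tau(y)).\label{l3}
\end{gather}
See \cite[\S\S7.1--7.2]{P1} for the first two inequalities and \cite[Lemma 3.2]{Y} for the third. Inequality \eqref{l2} holds in the barrier sense \cite[\S24]{KL}: at each point, $\ell$ is touched from above by smooth functions which satisfy \eqref{l2} there up to an arbitrarily small error. At the contact point these functions inherit the gradient bound in \eqref{l1}.

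Set $m=1+\ell$. Since $M$ is compact, \eqref{deriv} and \eqref{l1} give
\begin{equation}\label{Rbound}
c\le\tau R\le Cm\qquad\text{for }\tau\ge1.
\end{equation}

\subsection*{The asymptotic soliton}
Let $\tau_i\to\infty$. The flows $\tau_i^{-1}g_{s\tau_i}$, $s>0$, based at minimum points of $\ell_{\tau_i}$, subconverge to a nonflat gradient shrinking soliton, and $\ell$ converges to its normalized potential. This soliton is a spherical space form, the round cylinder, or a $\mathbb Z_2$-quotient of the cylinder containing an embedded $\R P^2$. See \cite[\S11.2]{P1}, \cite[\S1]{P2} and \cite[Ch.~9]{MT}.

The last case cannot occur here, because $\R P^2$ does not embed in a simply connected three-manifold. The first cannot occur either. Indeed, the flow preserves $\Ric\ge(\frac13-\epsilon)Rg$ for each small $\epsilon>0$ \cite{H}, so every $g(t)$ would be round.

Thus every limit is the cylinder $Z=S^2\times\R$, whose axial coordinate we call $z$. For large $\tau$ there are therefore embeddings $\phi_\tau:\{|z|<r_\tau\}\to M$, with $r_\tau\to\infty$, such that
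\begin{equation}\label{charts}
\tau^{-1}\phi_\tau^*g_{s\tau}\to\bar g_s:=2s\,g_{S^2}+dz^2,
\qquad
\ell_{s\tau}\circ\phi_\tau\to1+\frac{z^2}{4s}
\qquad(\tau\to\infty).
\end{equation}
On compact subsets of $Z\times(0,\infty)$, the first convergence is smooth and the second is uniform. After decreasing $r_\tau$, we may assume that for $s=1$ both errors are at most $\frac12$ on all of $\{|z|<r_\tau\}$. We do not need $\phi_\tau$ to be continuous in $\tau$.

\subsection*{Two linear equations}
Let $D_t$ be the time derivative in Uhlenbeck's moving orthonormal frames. Put $\Rm(h)_{ij}=R_{ikjl}h_{kl}$, with the sign convention $\Rm(g)=\Ric$. For vector fields $X$ and symmetric $2$-tensors $h$, consider
\begin{align}
D_tX&=\Delta X, &&\text{that is,}\quad\partial_tX=\Delta X+\Ric(X),\tag{V}\label{V}\\
D_th&=\Delta h+2\Rm(h), &&\text{that is,}\quad\partial_th=\Delta_Lh.\tag{L}\label{L}
\end{align}
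Since $\partial_t\Ric=\Delta_L\Ric$ and $\Delta_Lg=0$, both $\Ric$ and $g+2t\Ric$ solve \eqref{L}.

If $X$ solves \eqref{V}, then $\Lie_Xg$ solves \eqref{L} \cite[\S5]{B2}. Indeed, the formula for the linearized Ricci tensor gives $-2\Lie_X\Ric=\Delta_L\Lie_Xg-\Lie_{\Delta X+\Ric(X)}g$, while $\partial_t\Lie_Xg=\Lie_{\partial_tX}g-2\Lie_X\Ric$.

\section{The theorem follows from a dimension count}

Put $(\gamma,d)=(\frac34,8)$ for equation \eqref{V}, and $(\gamma,d)=(\frac14,7)$ for equation \eqref{L}. Call a solution $u$ on $M\times(-\infty,0]$ \emph{slow} if there are $C$ and $k$ such that
\[
|u|\le C\tau^\gamma m^k\qquad\text{for }\tau\ge1.
\]

\begin{proposition}\label{dim}
The space $\mathcal X$ of slow solutions of \eqref{V} has dimension $8$. The space $\mathcal H$ of slow solutions of \eqref{L} has dimension $7$.
\end{proposition}

We prove this in Sections \ref{secbarrier}--\ref{count}.

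\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: $X\mapsto\Lie_Xg$ maps $\mathcal X$ to $\mathcal H$.}
Fix $x$ and $\tau\ge1$, and put $\rho^2=\tau/m_\tau(x)$. By \eqref{l1}, on $B_{g_\tau}(x,\rho)\times[\tau,\tau+\rho^2]$ we have $m\le Cm_\tau(x)$ and $R\le C\rho^{-2}$. The interior gradient estimate for \eqref{V} gives, at $(x,\tau)$,
\[
|\Lie_Xg|\le2|\nabla X|\le C\rho^{-1}\tau^{3/4}m^k=C\tau^{1/4}m^{k+1/2}.
\]

\emph{Step 2: the kernel has dimension at least $3$.}
By \eqref{Rbound}, $\Ric$ and $g+2t\Ric$ belong to $\mathcal H$. Suppose that
\[
\Lie_Xg=a\Ric+b\,(g+2t\Ric),\qquad(a,b)\ne(0,0).
\]
For all very negative $t$ we have $a+2bt\ne0$, so $g(t)$ is a compact Ricci soliton of positive curvature. By Hamilton's convergence theorem \cite{H} it is round, which contradicts \eqref{charts}. Hence the image of $\mathcal X$ has dimension at most $7-2=5$, and the kernel has dimension at least $8-5=3$.

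A Killing field satisfies $\Delta X+\Ric(X)=0$, so the elements of the kernel do not depend on $t$. Let $G$ be the identity component of $\bigcap_t\operatorname{Isom}(g(t))$. We have shown that this compact Lie group has dimension at least $3$.

\emph{Step 3: the action is the standard one.}
Suppose that $G$ is transitive, and take $\tau$ large. The least eigenvalue of $\Ric_\tau$ is simple along $\Sigma=\phi_\tau(S^2\times\{0\})$, hence everywhere. As $M$ is simply connected, there is a corresponding unit eigenvector field $\nu$. It is $G$-invariant, so its divergence is constant, hence zero. But $\nu$ is transverse to $\Sigma$, which bounds a domain. This contradicts the divergence theorem.

So the principal orbits have dimension $p\le2$. (See \cite[Ch.~IV]{Br} for the facts on orbits used here.) Since $G$ acts effectively and isometrically on a principal orbit, $3\le\dim G\le p(p+1)/2$. That orbit is thus a round $S^2$ or $\R P^2$, and $\R P^2$ does not embed in $M$. Hence $G=SO(3)$, with principal isotropy group $SO(2)$. Since $M$ is compact and simply connected, $M/G$ is a closed interval. The isotropy group at an endpoint is $O(2)$ or $SO(3)$, and $O(2)$ would again give an embedded $\R P^2$. So both endpoints are fixed points, and the action is the standard one on $S^3$.
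\end{proof}

\section{The barrier}\label{secbarrier}

Put $V=2|\Ric|^2/R$. Then $\Box R=VR$ and $V\ge\frac23R$. We need the Anderson--Chow inequality \cite{AC}:
\begin{equation}\label{AC}
2\langle\Rm(h),h\rangle\le V|h|^2.
\end{equation}
In positive curvature it has the following short proof. Take an orthonormal eigenbasis of $h$, and let $a,b,c$ be the sectional curvatures of the coordinate planes. Put $\sigma_1=a+b+c$ and $\sigma_2=ab+bc+ca$. Then $\langle\Rm(h),h\rangle$ is a quadratic form in the eigenvalues of $h$, with characteristic polynomial $x(x^2-\sigma_1^2+2\sigma_2)-2abc$. Keeping only the diagonal entries of $\Ric$ gives $V/2\ge\lambda:=\sigma_1-\sigma_2/\sigma_1\ge\frac23\sigma_1$. For $x>\lambda$ we have
\[
x(x^2-\sigma_1^2+2\sigma_2)>\lambda\sigma_2^2/\sigma_1^2\ge2abc,
\]
because $\sigma_2^2\ge3abc\,\sigma_1$. So no root exceeds $\lambda$, which proves \eqref{AC}.

From now on, $u$ denotes a solution of either \eqref{V} or \eqref{L}. By \eqref{AC} and Kato's inequality,
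\begin{equation}\label{sub}
(\Box-V)|u|\le0\qquad\text{where }u\neq0.
\end{equation}
To construct supersolutions, put $P=\Box-2\langle\nabla\log R,\nabla\,\cdot\,\rangle$. For any function $\psi$,
\begin{equation}\label{conj}
(\Box-V)(Re^\psi)=Re^\psi\,\bigl(P\psi-|\nabla\psi|^2\bigr).
\end{equation}

\begin{lemma}\label{Psi}
Let $S=\Ric/R$. For a sufficiently large constant $K$, the function $\Psi=\log R-K|S|^2$ satisfies $P\Psi\ge R/3$ and $|\nabla\Psi|^2\le CR$.
\end{lemma}

\begin{proof}
The gradient bound follows from \eqref{deriv}. Since $\Ric$ solves \eqref{L}, we have
\[
(D_t-\Delta-2\nabla_{\nabla\log R})S=2\Rm(S)-VS.
\]
So $P|S|^2\le-2|\nabla S|^2$ by \eqref{AC}. Also $P\log R=V-|\nabla\log R|^2$. It therefore suffices to find $K$ such that
\[
|\nabla\log R|^2\le R/3+2K|\nabla S|^2.
\]
If there is no such $K$, then rescaling and compactness give a point of a $\kappa$-solution at which $\nabla S=0$ and $\nabla R\neq0$. At that point the Bianchi identity reads $\frac12\nabla R=\operatorname{div}(RS)=S(\nabla R)$. Thus the unit vector $e$ along $\nabla R$ has $\Ric(e,e)=R/2$, which means that the plane $e^\perp$ has zero sectional curvature. The limit is then covered by the round cylinder, contradicting $\nabla R\ne0$.
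\end{proof}

Fix $k\ge4$; constants may now depend on $k$. For a small $\chi\in(0,1)$, chosen below, define
\[
w=(\tau R)^{1+\chi}\,e^{-\chi K|S|^2}\,m^k,
\qquad
\|u\|_\tau=\max_M\frac{|u_\tau|}{w_\tau}.
\]
By \eqref{Rbound} and $|S|\le1$,
\begin{equation}\label{wbound}
c\,m^k\le w\le C\,m^{k+2}\qquad\text{for }\tau\ge1.
\end{equation}

\begin{lemma}\label{barrier}
There are $\chi\in(0,1)$ and $A\ge1$ such that every solution $u$ on $M\times[\tau_1,\tau_2]$, $0<\tau_1<\tau_2$, has the following properties.
\begin{enumerate}
\item[(a)] $\|u\|_{\tau_1}\le(\tau_2/\tau_1)^A\,\|u\|_{\tau_2}$.
\item[(b)] For each $\beta\le1$, the maximum of $\tau^{-\beta}|u|/w$ is attained at a point where $\tau=\tau_2$ or $\ell\le A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w=Re^\psi$ with $\psi=\chi\Psi+k\log m+(1+\chi)\log\tau$. By \eqref{deriv}, \eqref{l1} and \eqref{l2},
\[
|\nabla\log m|^2\le\frac C{\tau m},
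\qquad
P\log m\ge\frac1\tau-\frac5{2\tau m}-C\sqrt{\frac R{\tau m}}.
\]
Together with Lemma \ref{Psi}, this gives
\[
P\psi-|\nabla\psi|^2\ge\Bigl(\frac\chi3-C\chi^2\Bigr)R-Ck\sqrt{\frac R{\tau m}}-\frac{Ck^2}{\tau m}+\frac{k-2}\tau,
\]
where $C$ is independent of $\chi$ and $k$. Fix $\chi$ so that the coefficient of $R$ is positive, and absorb the square root by Young's inequality. By \eqref{conj}, there is $A=A(k)\ge1$ such that, for every $\beta\in\R$,
\begin{equation}\label{super}
(\Box-V)(\tau^\beta w)\ge\Bigl(k-2-\beta-\frac Am\Bigr)\tau^{\beta-1}w.
\end{equation}

Suppose that $\tau^{-\beta}|u|/w$ has a positive maximum at a point with $\tau<\tau_2$. Replacing $\ell$ by a smooth upper barrier keeps this point a local maximum, so we may compute as if $\ell$ were smooth. Comparing \eqref{sub} with \eqref{super} gives $k-2-\beta\le A/m$ at that point. For $\beta=-A$ this is impossible, which proves (a). For $\beta\le1$ it forces $m\le A$, which proves (b).
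\end{proof}

\section{The count on the cylinder}

When a metric $g$ is replaced by $\lambda^{-1}\phi^*g$, we replace $X$ by $\lambda^{1/2}\phi^*X$ and $h$ by $\lambda^{-1}\phi^*h$. We call this the \emph{pullback by $\phi$ at scale $\lambda$}. It preserves pointwise norms.

Let $v$ solve \eqref{V} or \eqref{L} on the cylinder $(Z,\bar g_s)$, where $s=-t$. The map $\delta_s(\theta,z)=(\theta,\sqrt s\,z)$ satisfies $s^{-1}\delta_s^*\bar g_s=\bar g_1$. Let $\hat v_s$ be the pullback of $v_s$ by $\delta_s$ at scale $s$. The equation becomes
\begin{equation}\label{model}
s\,\partial_s\hat v=\mathcal A\hat v,
\qquad
\mathcal A=-\partial_z^2+\frac z2\,\partial_z+\frac12\mathcal B.
\end{equation}
Here $\mathcal B=-\Delta_{S^2}$ for \eqref{V}, and $\mathcal B=-\Delta_{S^2}-2\Rm$ for \eqref{L}. In both cases we use the connection Laplacian and the curvature of the \emph{unit} sphere.

On functions, $-\Delta_{S^2}$ has eigenvalues $0,2,6,\dots$, with multiplicities $1,3,5,\dots$. On tangent vector fields or $1$-forms it has eigenvalues $1,5,\dots$. The first of these has multiplicity $6$: its eigenspace is spanned by the rotations and the gradients of linear functions. The operator $\Rm$ is $+1$ on multiples of $g_{S^2}$, is $-1$ on trace-free tensors tangent to $S^2$, and is $0$ on tensors with a factor $dz$. So the spectrum of $\mathcal B$ is as follows.
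\[
\begin{array}{c|l|l}
\text{equation}&\text{component}&\text{eigenvalues $\mu$ of }\mathcal B\\ \hline
\eqref{V}&f\,\partial_z&0\text{ (once), then }\mu\ge2\\
&\text{tangent to }S^2&1\text{ (six times), then }\mu\ge5\\ \hline
\eqref{L}&f\,g_{S^2}&-2\text{ (once), }0\text{ (three times), then }\mu\ge4\\
&f\,dz^2&0\text{ (once), then }\mu\ge2\\
&\text{mixed}&\mu\ge1\\
&\text{trace-free, tangent to }S^2&\mu\ge2
\end{array}
\]

Let $H$ be the Hilbert space of sections over $(Z,\bar g_1)$ which are square integrable with weight $e^{-z^2/4}$. It has an orthogonal basis consisting of Hermite polynomials in $z$, of degree $j\ge0$, times eigensections of $\mathcal B$. The corresponding eigenvalues of $\mathcal A$ are $(j+\mu)/2$.

Let $F$ be the span of the eigensections of $\mathcal A$ with eigenvalue less than $\gamma$. Let $\Pi:H\to F$ be the orthogonal projection.
\begin{itemize}
\item For \eqref{V}, the condition is $j+\mu\le1$. It holds for $\mu=0$, $j\in\{0,1\}$, and for $\mu=1$, $j=0$. So $\dim F=2+6=8$.
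\item For \eqref{L}, the condition is $j+\mu\le0$. It holds for $\mu=-2$, $j\in\{0,1,2\}$, and for $\mu=0$, $j=0$. So $\dim F=3+4=7$.
\end{itemize}
In both cases,
\begin{equation}\label{gap}
\dim F=d,\qquad\mathcal A\le\gamma-\tfrac14\ \text{ on }F,\qquad\mathcal A\ge\gamma+\tfrac14\ \text{ on }F^\perp.
\end{equation}

\section{The count on $M$}\label{count}

For large $\tau$, let $\tilde u_\tau$ be the pullback of $u_\tau$ by $\phi_\tau$ at scale $\tau$, extended by zero to $Z$. By \eqref{wbound} and the choice of $r_\tau$,
\begin{equation}\label{dom}
|\tilde u_\tau|\le C(1+z^2)^{k+2}\,\|u\|_\tau.
\end{equation}
We measure the low modes of $u$, and the whole of $u$, by
\[
a(\tau)=\tau^{-\gamma}\|\Pi\tilde u_\tau\|_H,
\qquad
b(\tau)=\tau^{-\gamma}\|u\|_\tau.
\]
By \eqref{dom}, $a\le Cb$.

\begin{lemma}\label{step}
There are $\Lambda>1$ and $C_1$ with the following property. Given $\epsilon>0$, if $\tau$ is sufficiently large, then every solution on $M\times[\tau/\Lambda,\tau]$ satisfies
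\[
a(\tau)\le\tfrac12a(\tau/\Lambda)+\epsilon\,b(\tau),
\qquad
b(\tau/\Lambda)\le\tfrac12b(\tau)+C_1a(\tau).
\]
\end{lemma}

\begin{proof}
Let $\Lambda\ge16$. In this proof only constants written $C_\Lambda$ depend on $\Lambda$. Take any $\tau_i\to\infty$ and any solutions $u^i$ on $M\times[\tau_i/\Lambda,\tau_i]$ with $\|u^i\|_{\tau_i}=1$. We pass to subsequences freely.

\emph{The limit.}
For $s\in[1/\Lambda,1]$, let $v^i_s$ be the pullback of $u^i_{s\tau_i}$ by $\phi_{\tau_i}$ at scale $\tau_i$. Lemma \ref{barrier}(a) and \eqref{wbound} give $|u^i|\le C_\Lambda m^{k+2}$. By \eqref{charts} and interior estimates, $v^i$ converges smoothly on compact subsets of $Z\times[1/\Lambda,1)$. The limit $v$ is a solution on the cylinder, with $|v|\le C_\Lambda(1+z^2)^{k+2}$.

By \eqref{dom}, the initial values $\tilde u^i_{\tau_i}$ converge weakly in $H$ to some $v_1$ with $\|v_1\|_H\le C$. Passing to the limit in the weak form of the equation shows that $v$ has initial value $v_1$ in the sense of distributions. Since $v$ grows polynomially, we may test \eqref{model} against the eigensections of $\mathcal A$ in $H$. This gives $\hat v_s=s^{\mathcal A}v_1$. Put
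\[
\alpha=\|\Pi v_1\|_H=\lim_{i\to\infty}\frac{a(\tau_i)}{b(\tau_i)},
\qquad
\beta=\gamma+\tfrac14\le1.
\]
Then \eqref{gap} yields
\begin{equation}\label{modes}
\|\Pi\hat v_{1/\Lambda}\|_H\ge\Lambda^{-\gamma+1/4}\alpha,
\qquad
\|\hat v_s\|_H\le Cs^\beta+C_\Lambda\alpha.
\end{equation}
By \eqref{l3} and \eqref{charts}, the sets $\{\ell_{s\tau_i}\le A+1\}$, $s\in[1/\Lambda,1]$, lie in the image under $\phi_{\tau_i}$ of a fixed compact subset of $Z$.

\emph{The low modes.}
In particular, this image contains the central sphere of $\phi_{\tau_i/\Lambda}$. So, by \eqref{charts}, the maps $\delta_{1/\Lambda}^{-1}\circ\phi_{\tau_i}^{-1}\circ\phi_{\tau_i/\Lambda}$ subconverge smoothly to an isometry $I$ of $(Z,\bar g_1)$. The convergence of $\ell$ shows that $I$ preserves $z^2$. Hence $I$ acts unitarily on $H$ and commutes with $\Pi$. By \eqref{dom} and dominated convergence, $\tilde u^i_{\tau_i/\Lambda}\to I^*\hat v_{1/\Lambda}$ in $H$. Therefore
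\begin{equation}\label{low}
\lim_{i\to\infty}\frac{a(\tau_i/\Lambda)}{b(\tau_i)}\ge\Lambda^{1/4}\alpha\ge2\alpha.
\end{equation}

\emph{The full norm.}
For $s\le\frac12$, apply interior estimates to \eqref{model} on $[s,2s]$. The equation is autonomous in $\log s$, so their constants do not depend on $s$ or $\Lambda$. With \eqref{modes} we get $|\hat v_s|\le Cs^\beta+C_\Lambda\alpha$ on $\{z^2\le4A\}$. Hence, by \eqref{charts} and \eqref{wbound}, for large $i$,
\[
s^{-\beta}\,\frac{|u^i_{s\tau_i}|}{w_{s\tau_i}}\le C+C_\Lambda\alpha
\qquad\text{on }\{\ell_{s\tau_i}\le A\},\quad\tfrac1\Lambda\le s\le\tfrac12.
\]
For $s\ge\frac12$ this bound holds on all of $M$, by Lemma \ref{barrier}(a). By Lemma \ref{barrier}(b), it then holds on all of $M$ for every $s\in[1/\Lambda,1]$. Taking $s=1/\Lambda$ gives, for large $i$,
\begin{equation}\label{full}
\frac{b(\tau_i/\Lambda)}{b(\tau_i)}\le C\Lambda^{-1/4}+C_\Lambda\alpha.
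\end{equation}

The constants in \eqref{full} do not depend on the sequence. Fix $\Lambda$ so that $C\Lambda^{-1/4}<\frac12$, and put $C_1=C_\Lambda$. A sequence of counterexamples to the lemma would now contradict \eqref{low} or \eqref{full}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dim}]
Let $\mathcal S_k$ be the space of ancient solutions with $\sup_{\tau\ge1}b(\tau)<\infty$. These spaces increase with $k$, and by \eqref{wbound} their union is the space of slow solutions. So it suffices to show that $\dim\mathcal S_k=d$ for each $k\ge4$.

Fix a smooth, compactly supported function $\eta(z)\ge0$ with $\eta(0)=1$. The elements of $F$ are polynomial in $z$, so the map $e\mapsto\Pi(\eta e)$ is positive definite on $F$. For large $\tau$, let $\mathcal U_\tau$ be the space of solutions on $M\times[0,\tau]$ whose initial value $u_\tau$ is supported in the image of $\phi_\tau$ and satisfies $\tilde u_\tau=\eta e$ for some $e\in F$. Then $\dim\mathcal U_\tau=d$. Moreover, $\|u\|_\tau\le C\|e\|_H\le C\|\Pi\tilde u_\tau\|_H$ for $u\in\mathcal U_\tau$. After enlarging $C_1$, we thus have
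\begin{equation}\label{start}
b(\tau)\le C_1a(\tau)\qquad\text{for }u\in\mathcal U_\tau.
\end{equation}

Take $\epsilon=1/(8C_1)$. Fix $\tau_0$ so large that Lemma \ref{step} and \eqref{start} apply for all $\tau\ge\tau_0$, and put $\tau_n=\Lambda^n\tau_0$. Let $u\in\mathcal S_k$ or $u\in\mathcal U_{\tau_N}$. Let $a^*$ and $b^*$ be the suprema of $a(\tau_n)$ and $b(\tau_n)$, taken over all $n\ge0$ in the first case and over $0\le n\le N$ in the second. They are finite. By Lemma \ref{step}, together with \eqref{start} at $n=N$ in the second case,
\[
b^*\le\tfrac12b^*+C_1a^*,
\qquad
a^*\le a(\tau_0)+\tfrac12a^*+\epsilon b^*.
\]
Hence $b^*\le2C_1a^*$ and $a^*\le4a(\tau_0)$, so
\begin{equation}\label{apriori}
b^*\le8C_1\,a(\tau_0).
\end{equation}

It follows that the linear map $u\mapsto\Pi\tilde u_{\tau_0}\in F$ is injective on $\mathcal S_k$ and on each $\mathcal U_{\tau_N}$. On $\mathcal U_{\tau_N}$ it is then bijective, since the dimensions agree. Given $e\in F$, choose $u^N\in\mathcal U_{\tau_N}$ with $\Pi\tilde u^N_{\tau_0}=e$. By \eqref{apriori} and Lemma \ref{barrier}(a),
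\[
\|u^N\|_\tau\le C\tau^\gamma\|e\|_H\qquad\text{for }1\le\tau\le\tau_N,
\]
with $C$ independent of $N$. By parabolic estimates on the compact manifold $M$, a subsequence converges to an ancient solution $u\in\mathcal S_k$ with $\Pi\tilde u_{\tau_0}=e$. Thus $\mathcal S_k\cong F$, which has dimension $d$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AC} G.~Anderson and B.~Chow, \emph{A pinching estimate for solutions of the linearized Ricci flow system on $3$-manifolds}, Calc. Var. PDE 23 (2005), 1--12.

\bibitem{BK} R.~Bamler and B.~Kleiner, \emph{On the rotational symmetry of $3$-dimensional $\kappa$-solutions}, J. Reine Angew. Math. 779 (2021), 37--55; arXiv:1904.05388.

\bibitem{BK2} R.~Bamler and B.~Kleiner, \emph{Uniqueness and stability of Ricci flow through singularities}, Acta Math. 228 (2022), 1--215.

\bibitem{BL} R.~Bamler and Y.~Lai, \emph{Cylindrical Ricci flows and the PDE--ODI principle}, arXiv:2611.29246.

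\bibitem{Br} G.~Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.

\bibitem{B1} S.~Brendle, \emph{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. 194 (2013), 731--764.

\bibitem{B2} S.~Brendle, \emph{Ancient solutions to the Ricci flow in dimension $3$}, Acta Math. 225 (2020), 1--102.

\bibitem{B3} S.~Brendle, \emph{Rotational symmetry of ancient solutions to the Ricci flow in dimension $3$ -- The compact case}, arXiv:1904.07835.

\bibitem{BDS} S.~Brendle, P.~Daskalopoulos and N.~\v Se\v sum, \emph{Uniqueness of compact ancient solutions to three-dimensional Ricci flow}, Invent. Math. 226 (2021), 579--651.

\bibitem{CL} P.-Y.~Chan and Y.~Lai, \emph{Uniqueness of the Bryant soliton via the positive mass theorem}, arXiv:2611.31081.

\bibitem{CM} T.~Colding and W.~Minicozzi, \emph{Complexity of parabolic systems}, Publ. Math. IH\'ES 132 (2020), 83--135.

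\bibitem{H} R.~Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{KL} B.~Kleiner and J.~Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008), 2587--2855.

\bibitem{L} M.~B.~Law, \emph{An analytical characterization of Eguchi--Hanson space and its higher-dimensional analogs}, arXiv:2604.23410.

\bibitem{MZ} F.~Merle and H.~Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem{MT} J.~Morgan and G.~Tian, \emph{Ricci Flow and the Poincar\'e Conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{P1} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{P2} G.~Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem{SS} D.~Stryker and A.~Sun, \emph{Codimension bounds and rigidity of ancient mean curvature flows by the tangent flow at $-\infty$}, arXiv:1909.02535.

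\bibitem{Y} R.~Ye, \emph{On the $l$-function and the reduced volume of Perelman I}, Trans. Amer. Math. Soc. 360 (2008), 507--531; arXiv:math/0609320.

\end{thebibliography}
\end{document}
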